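\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title{Termination of the $L_\infty$-Bootstrap\\ for Non-Commutative and Non-Associative Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L_\infty$-bootstrap builds a gauge theory on a non-commutative (NC) space-time from two initial brackets, by solving the homotopy Jacobi identities one after another. For a general NC parameter $\Theta(x)$ the known solutions are infinite series. We prove that in the slowly varying field approximation the procedure can always be brought to an end. For any smooth bivector on any manifold, Poisson or not, and for Abelian or non-Abelian gauge algebra, we first solve the bootstrap in closed rational form. A field dependent rescaling of the gauge parameter then gives an $L_\infty$-algebra with finitely many brackets and off-shell closure. For $U(1)$ in $d$ dimensions, $\ell_n=0$ for $n>4d+6$. The construction extends to Yang--Mills and Chern--Simons dynamics, where it yields polynomial actions and finite cyclic $L_\infty$-algebras. For polynomial $\Theta$ we also construct a finite solution on differential forms whose brackets all obey the Leibniz rule. The number of these brackets is bounded in terms of the degree of $\Theta$ alone.
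\end{abstract}

\section{Introduction}

The gauge principle rests on the Leibniz rule. The variations $\delta_fA=\dd f+[A,f]$ close on the bracket $[f,g]$ of gauge parameters because $\dd$ is a derivation of that bracket. On a non-commutative space-time the bracket becomes a star commutator, which for slowly varying $U(1)$ fields reduces to
\begin{equation}\label{qp}
\{f,g\}=\Theta^{\mu\nu}(x)\,\partial_\mu f\,\partial_\nu g\,.
\end{equation}
If $\Theta$ is not constant, $\partial_\mu$ is no longer a derivation of \eqref{qp}. If $\Theta$ is not Poisson, as happens in string backgrounds with flux, the Jacobi identity fails too.

One can avoid the first difficulty by using covariant coordinates \cite{MSSW}, which makes the commutative limit delicate. One can also braid the whole gauge structure \cite{braided}, which keeps the number of brackets finite but requires a twist. The $L_\infty$-bootstrap of Blumenhagen, Brunner, Kupriyanov and L\"ust \cite{BBKL} deals with both difficulties for any $\Theta$. It takes $\ell_1(f)=\dd f$ and $\ell_2(f,g)=-\{f,g\}$ as initial data and determines the remaining brackets from the $L_\infty$-relations. Kupriyanov \cite{K19} gave recurrence relations for these brackets and studied the $\mathfrak{su}(2)$-like and octonionic-like examples. He also obtained the first orders of a NC Chern--Simons equation, which turned out to be non-Lagrangian. Its all-orders form was found in \cite{KCS}.

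Since then the subject has developed in two directions. For general $\Theta$, Kupriyanov and Szabo \cite{KS} constructed the gauge sector to all orders from formal symplectic embeddings. Kupriyanov, Oliveira, Sharapov and Vassilevich \cite{KOSV} proved formal existence for every unital star product on $\R^d$. For Poisson $\Theta$ there is a non-perturbative description by symplectic groupoids \cite{KSS}, with charged matter \cite{Sh}, a Chern--Simons action \cite{DKV} and, for linear $\Theta$, a Maxwell action \cite{Ku}. None of these general constructions bounds the number of brackets. To our knowledge, finite solutions have been known only for special $\Theta$, such as constant ones, and no closed formula has been available for a general non-associative $\Theta$.

In this paper we show that every $\Theta$ admits a solution with finitely many brackets. Section \ref{s2} fixes the dictionary between gauge theories and $L_\infty$-algebras. In Section \ref{s3} we replace the recurrence relations by a closed rational formula (Theorem \ref{t1}) and then make it polynomial (Theorem \ref{t2}). Both results are global and cover non-Abelian gauge algebras. Section \ref{s4} contains examples. In Section \ref{s5} we include dynamics with polynomial actions (Theorem \ref{t3}). There we also give, for polynomial $\Theta$, a second finite solution which respects the Leibniz rule (Theorem \ref{t4}). The limitations and open questions are collected in Section \ref{s6}.

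\section{Gauge theories and finite $L_\infty$-algebras}\label{s2}

Let $M$ be a manifold of dimension $d$ and $\g$ a finite-dimensional real Lie algebra. Gauge parameters and gauge fields lie in
\[
X_0=C^\infty(M,\g)\,,\qquad X_{-1}=\Omega^1(M,\g)=\Gamma(E)\,,\qquad E=T^*M\otimes\g\,.
\]
All brackets will be multi-differential operators. The \emph{degree} of an expression is its polynomial degree in $A$ and the derivatives of $A$, the coefficients being smooth in $x$. We write $O(A^k)$ for terms of degree at least $k$.

The deformation is specified by a smooth skew-symmetric bilinear bundle map $\beta:E\times_M E\to\g$. The initial brackets are
\begin{equation}\label{init}
\ell_1(f)=\dd f\,,\qquad \ell_2(f,g)=-[f,g]-\beta(\dd f,\dd g)\,.
\end{equation}
We impose no identity on $\beta$. The problem of \cite{K19} is the case $\g=\R$, $\beta(u,v)=\Theta^{\mu\nu}u_\mu v_\nu$.

With the conventions of \cite{HZ,K19}, the brackets on $X_0\oplus X_{-1}$ are collected in two series,
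\begin{equation}\label{series}
\delta_fA=\sum_{n\ge0}\frac{(-1)^{n(n-1)/2}}{n!}\,\ell_{n+1}(f,A^n)\,,\qquad
K(f,g)=-\sum_{n\ge0}\frac{(-1)^{n(n-1)/2}}{n!}\,\ell_{n+2}(f,g,A^n)\,.
\end{equation}
Conversely, the two series determine all brackets by polarization. The variation $\delta_f$ acts on functions of $A$ and its derivatives by the chain rule. The $L_\infty$-relations with two and with three gauge parameters are equivalent, respectively, to
\begin{gather}
[\delta_f,\delta_g]A=\delta_{K(f,g)}A\,,\label{closure}\\
\mathcal J(f,g,h):=K\big(f,K(g,h)\big)+\delta_fK(g,h)+\text{cyclic}=0\,,\label{jacobi}
\end{gather}
and there are no other relations on $X_0\oplus X_{-1}$ \cite{FLS,HZ}. Solving the bootstrap for $L_\infty^{\rm gauge}$ thus means solving \eqref{closure} and \eqref{jacobi} with
\begin{equation}\label{init2}
\delta_fA=\dd f+O(A)\,,\qquad K(f,g)=[f,g]+\beta(\dd f,\dd g)+O(A)\,.
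\end{equation}

If the parameters $F,G$ themselves depend on $A$, then \eqref{closure} and the chain rule give
\begin{equation}\label{fd}
[\delta_F,\delta_G]A=\delta_{K(F,G)+\delta_FG-\delta_GF}\,A\,.
\end{equation}

For the dynamics we use the general form of this dictionary \cite{JRSW}. An $L_\infty$-structure on a graded space is the same as a vector field $Q$ of ghost number one on the shifted space, with $Q^2=0$ and vanishing at the origin. Up to signs, $\ell_n$ is its Taylor coefficient of order $n$. In the case above, with a ghost $c$,
\begin{equation}\label{Q}
QA=\delta_cA\,,\qquad Qc=-\tfrac12K(c,c)\,.
\end{equation}

We call an $L_\infty$-algebra \emph{finite} if $\ell_n=0$ for all $n$ greater than some $N$. Equivalently, $Q$ is polynomial. No formal parameter is involved, so all identities of a finite algebra hold exactly for fields of any size. For Abelian $\g$ we call a solution \emph{unital}, following \cite{KOSV}, if $\delta_fA$ and $K(f,g)$ vanish for constant $f$.

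\section{$L_\infty$-bootstrap in closed form}\label{s3}

Choose a linear connection $\nabla$ on $M$ and let it act trivially on $\g$. On $\R^d$ one may take $\nabla_\mu=\partial_\mu$. Define the composite field
\begin{equation}\label{a}
a_\mu=A_\mu+\tfrac12\,\beta(A,\nabla_\mu A)\,,\qquad D\lambda=\dd\lambda+[a,\lambda]\,.
\end{equation}
Expressions of this kind are familiar as the first correction in the Seiberg--Witten map \cite{SW}. For $U(1)$ and constant $\Theta$, the form $a$ is the pull-back by $A$ of a potential for the symplectic form of \cite{KSS}. Composite connections on Poisson manifolds were used in \cite{Sh}. Our point is that \eqref{a} needs no higher corrections, whatever $\beta$ is, if the gauge transformations are adapted to it.

Under an arbitrary variation $\delta A=v$ we have
\[
\delta a_\mu=v_\mu+\tfrac12\beta(v,\nabla_\mu A)+\tfrac12\beta(A,\nabla_\mu v)\,.
\]
The last term is the only one with a derivative of $v$. We eliminate it by means of
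\[
\partial_\mu\big(\beta(A,v)\big)=(\nabla_\mu\beta)(A,v)-\beta(v,\nabla_\mu A)+\beta(A,\nabla_\mu v)\,.
\]
The result is
\begin{equation}\label{key}
\delta a=Sv+\tfrac12\,D\big(\beta(A,v)\big)\,,
\end{equation}
where
\begin{equation}\label{S}
(Sv)_\mu=v_\mu+\beta(v,\nabla_\mu A)-\tfrac12(\nabla_\mu\beta)(A,v)-\tfrac12\big[a_\mu,\beta(A,v)\big]\,.
\end{equation}
The operator $S=1+O(A)$ does not differentiate $v$. It is an endomorphism of $E$, polynomial in $A$ and $\nabla A$. Its inverse is therefore local wherever
\[
\Delta:=\det S=1+O(A)
\]
is non-zero. On this domain we set
\begin{equation}\label{sol}
\delta_fA=v_f:=S^{-1}Df\,,\qquad \lambda_f:=f+\tfrac12\,\beta(A,v_f)\,.
\end{equation}
By \eqref{key}, the composite field then transforms as an ordinary connection:
\begin{equation}\label{sw}
\delta_fa=D\lambda_f\,.
\end{equation}

\subsection{Higher relations}

Let $u=[\delta_f,\delta_g]A=\delta_fv_g-\delta_gv_f$. We compute $[\delta_f,\delta_g]a$ in two ways. By \eqref{key} it equals $Su+\frac12D(\beta(A,u))$. By \eqref{sw},
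\[
\delta_f\delta_ga=D(\delta_f\lambda_g)+[D\lambda_f,\lambda_g]\,,
\]
so it also equals $D\big(\delta_f\lambda_g-\delta_g\lambda_f+[\lambda_f,\lambda_g]\big)$. The definition of $\lambda_f$ and the skew-symmetry of $\beta$ give
\begin{equation}\label{dl}
\delta_f\lambda_g-\delta_g\lambda_f=\beta(v_f,v_g)+\tfrac12\,\beta(A,u)\,.
\end{equation}
When the two expressions are equated, the terms with $\beta(A,u)$ cancel. What remains is $Su=DK(f,g)$, with
\begin{equation}\label{K}
K(f,g)=[\lambda_f,\lambda_g]+\beta(v_f,v_g)\,.
\end{equation}
Hence $u=v_{K(f,g)}$, which is \eqref{closure}. No field equation was used. Inserting $u=v_{K(f,g)}$ in \eqref{dl}, we also obtain
\begin{equation}\label{cocycle}
\delta_f\lambda_g-\delta_g\lambda_f+[\lambda_f,\lambda_g]=\lambda_{K(f,g)}\,.
\end{equation}
At $A=0$ we have $v_f=\dd f$ and $\lambda_f=f$, so the initial conditions \eqref{init2} hold.

It remains to prove \eqref{jacobi}. The derivations $\delta_f$ obey the Jacobi identity. By \eqref{closure} and \eqref{fd} this says that $v_{\mathcal J(f,g,h)}=0$, that is, $D\mathcal J(f,g,h)=0$. Fix $A$, $g$ and $h$, and regard $\mathcal J$ as a differential operator acting on $f$. If it were non-zero, its principal symbol $j(x,k)$ would be non-zero at some point. The principal symbol of $D\circ\mathcal J$ is $k\otimes j(x,k)$, so $D\circ\mathcal J$ would be non-zero as well. Thus $\mathcal J=0$, and we have proved the following statement.

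\begin{theorem}\label{t1}
For all $M$, $\g$ and $\beta$, the rational expressions \eqref{sol} and \eqref{K} satisfy \eqref{closure} and \eqref{jacobi} wherever $\Delta\neq0$. Their Taylor coefficients at $A=0$ form an $L_\infty^{\rm gauge}$-algebra with the initial brackets \eqref{init}. For Abelian $\g$ it is unital.
\end{theorem}

\subsection{Termination}

The algebra of Theorem \ref{t1} is in general infinite, but only because of the scalar denominator $\Delta$. We remove it using the familiar freedom to rescale gauge generators by functions of the fields \cite{HT}. The rescaling has to make the structure function $K$ polynomial as well, and it must not change \eqref{init}.

Put $s=1$ if $\g$ is Abelian and $s=3$ otherwise. The entries of $S$ have degree at most $s$, and $Df$ has degree at most $s-1$. Let $\Delta_1$ be the part of $\Delta$ of degree one, and define
\begin{equation}\label{Lambda}
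\Lambda=(1-\Delta_1)\,\Delta=1+O(A^2)\,,\qquad T=\Lambda S^{-1}\,,\qquad q=s\,d\,\dim\g+1\,.
\end{equation}
Then $\Lambda$ and $T$ are polynomials in $A$ and $\nabla A$. By Cramer's rule, $\deg\Lambda\le q$ and $\deg T\le q-s$. The new gauge variation is
\begin{equation}
\hat\delta_f:=\delta_{\Lambda^4f}\,.
\end{equation}

Since $D(\Lambda^4f)=\Lambda^3(4f\,\dd\Lambda+\Lambda Df)$, equation \eqref{sol} becomes
\begin{align}
\hat\delta_fA&=\Lambda^2z_f\,,& z_f&:=T\big(4f\,\dd\Lambda+\Lambda\,Df\big)\,,\label{hatd}\\
\hat\lambda_f:=\lambda_{\Lambda^4f}&=\Lambda^2m_f\,,& m_f&:=\Lambda^2f+\tfrac12\,\beta(A,z_f)\,.\label{hatl}
\end{align}
Here $z_f$ and $m_f$ are polynomials with $\deg z_f\le2q-1$ and $\deg m_f\le2q$.

The function $\Lambda$ contains only first derivatives of $A$, while $\hat\delta_fA$ is divisible by $\Lambda^2$. Therefore $\hat\delta_f\Lambda$ is still divisible by $\Lambda$. Explicitly, $\hat\delta_f\Lambda=\Lambda\,\sigma_f$ with
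\begin{equation}
\sigma_f=\Lambda\,\frac{\partial\Lambda}{\partial A}\cdot z_f+\frac{\partial\Lambda}{\partial(\nabla_\mu A)}\cdot\big(2\,\partial_\mu\Lambda\;z_f+\Lambda\,\nabla_\mu z_f\big)\,,\qquad \deg\sigma_f\le4q-2\,.
\end{equation}

Now apply \eqref{fd} to $F=\Lambda^4f$ and $G=\Lambda^4g$. By \eqref{K}, \eqref{hatd} and \eqref{hatl},
\[
K(F,G)=\Lambda^4\big([m_f,m_g]+\beta(z_f,z_g)\big)\,,\qquad \delta_FG=4\Lambda^4\sigma_f\,g\,.
\]
Every term contains the factor $\Lambda^4$. Consequently $[\hat\delta_f,\hat\delta_g]A=\hat\delta_{\hat K(f,g)}A$, where
\begin{equation}\label{hatK}
\hat K(f,g)=[m_f,m_g]+\beta(z_f,z_g)+4\,(\sigma_f\,g-\sigma_g\,f)
\end{equation}
is a polynomial of degree at most $4q$.

Let $\hat{\mathcal J}$ be the expression \eqref{jacobi} built from $\hat\delta$ and $\hat K$. The Jacobi identity for the derivations $\hat\delta_f$ gives $D(\Lambda^4\hat{\mathcal J})=0$, and the symbol argument above gives $\hat{\mathcal J}=0$. In the same way, \eqref{sw} and \eqref{cocycle} with the parameters $F$ and $G$ give
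\begin{equation}\label{hatsw}
\hat\delta_fa=D\hat\lambda_f\,,\qquad
\hat\delta_f\hat\lambda_g-\hat\delta_g\hat\lambda_f+[\hat\lambda_f,\hat\lambda_g]=\hat\lambda_{\hat K(f,g)}\,.
\end{equation}
So far these identities have been derived for $\Lambda\ne0$. At each point of $M$, however, they are polynomial in finitely many derivatives of $A$, and $\Lambda$ is a non-zero polynomial. Hence they hold for all $A$.

Finally, $\Lambda=1+O(A^2)$ implies that $z_f=\dd f$, $m_f=f$ and $\sigma_f=0$ at $A=0$. The initial conditions \eqref{init2} are thus preserved. Since $\deg\hat\delta_fA\le4q-1$ and $\deg\hat K\le4q$, the series \eqref{series} stop, and we arrive at the main result.

\begin{theorem}\label{t2}
For all $M$, $\g$ and $\beta$, the polynomials \eqref{hatd} and \eqref{hatK} define an $L_\infty^{\rm gauge}$-algebra with the initial brackets \eqref{init} and
\[
\ell_n=0\qquad\text{for all}\quad n>N:=4q+2\,.
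\]
For $U(1)$ and an arbitrary smooth bivector, $N=4d+6$. For arbitrary $\g$, $N\le12\,d\dim\g+6$.
\end{theorem}

Three comments are in order.
\begin{enumerate}
\item[i)] For $\beta=0$ we have $S=1$ and $\Lambda=1$, so the commutative limit is the ordinary gauge theory.
\item[ii)] The two solutions are related by $f\mapsto\Lambda^4f$, which is a Seiberg--Witten map in the sense of \cite{BBKT}. Their generators span the same gauge directions where $\Lambda\ne0$. At points where $\Lambda=0$ the variation $\hat\delta_fA$ vanishes.
\item[iii)] The price of termination is that a constant $U(1)$ parameter now acts non-trivially, through $\dd\Lambda$. This can be postponed to any order. Apart from the degree count, the proof works for any polynomial $\Lambda=1+O(A^2)$ in $A$ and $\nabla A$ which is divisible by $\Delta$. The choice $\Lambda=1-(1-\Delta)^r$ with $r\geq2$ gives a finite algebra whose brackets $\ell_1,\dots,\ell_r$ are those of Theorem \ref{t1}.
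\end{enumerate}

\section{Examples}\label{s4}

For $U(1)$ on $\R^d$ the formulas of Theorem \ref{t1} read
\begin{equation}\label{u1}
\begin{gathered}
S_\mu{}^\nu=\delta_\mu^\nu+\Theta^{\nu\rho}\,\partial_\mu A_\rho+\tfrac12\,\partial_\mu\Theta^{\nu\rho}A_\rho\,,\qquad
\delta_fA_\mu=(S^{-1})_\mu{}^\nu\,\partial_\nu f\,,\\
K(f,g)=\Theta^{\mu\nu}\,\delta_fA_\mu\,\delta_gA_\nu\,.
\end{gathered}
\end{equation}
To compare with \cite{K19}, put $A'_\mu=A_\mu+\Theta^{\nu\rho}A_\nu(\partial_\mu A_\rho-\partial_\rho A_\mu)$. Expanding \eqref{u1} we find
\[
\delta_fA'_\mu=\partial_\mu f+\{A'_\mu,f\}-\tfrac12\,\partial_\mu\Theta^{\nu\rho}\,\partial_\nu f\,A'_\rho+O(A^2)\,.
\]
This is the bracket $\ell_2(f,A)$ chosen there.

\subsection{The $\mathfrak{su}(2)$-like and octonionic-like deformations}

Let $\Theta^{ij}=2\theta\,\eta^{ijk}x_k$. Here $\eta$ is either the Levi-Civita tensor in $d=3$ or the tensor of octonionic structure constants in $d=7$. In both cases
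\begin{equation}\label{lin}
a_i=A_i+\theta\,\eta^{jkl}x_l\,A_j\,\partial_iA_k\,,\qquad
S_i{}^j=\delta_i^j+\theta\,\eta^{ijk}A_k+2\theta\,\eta^{jkl}x_l\,\partial_iA_k\,.
\end{equation}
The Jacobiator of the octonionic bracket does not enter these expressions, and they are manifestly covariant under $SO(3)$ and $G_2$ respectively. The transformations found in \cite{K19} contain the function $\sqrt{A^2}\cot\sqrt{A^2}$ and hence infinitely many brackets. Theorem \ref{t2} gives solutions with $N=18$ for $\mathfrak{su}(2)$ and $N=34$ for the octonions.

\subsection{Non-Abelian deformation}

For $\g=\mathfrak u(n)$, realized by anti-Hermitian matrices, the star commutator to first order in $\Theta$ is $[f,g]+\beta(\dd f,\dd g)$ with
\[
\beta(u,v)=\tfrac{i}{2}\,\Theta^{\mu\nu}\,(u_\mu v_\nu+v_\nu u_\mu)\,.
\]
For $n>1$ this truncated bracket in general violates the Jacobi identity, even if $\Theta$ is constant. Theorems \ref{t1} and \ref{t2} need no such identity. They complete it to an exactly closing gauge algebra for any smooth $\Theta$.

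\section{$L_\infty^{\rm full}$ and field dynamics}\label{s5}

\subsection{Yang--Mills and Chern--Simons theories}

Suppose that $\g$ has a non-degenerate invariant scalar product. Let $I[a]$ be the Yang--Mills action for some pseudo-Riemannian metric on $M$, or the Chern--Simons action if $M$ is an oriented three-manifold. Local functionals are understood modulo integrals of total derivatives. Denote by $\cE(a)$ the Euler--Lagrange expression of $I$. It is at most cubic in $a$, transforms in the adjoint representation, and obeys the Noether identity $D^\dagger\cE=0$.

We first extend the algebra by the space $X_{-2}$ of field equations, as in \cite{K19}. Put $\cF(A)=\cE(a(A))$. This is a polynomial of degree at most six, and its linear term is that of the undeformed equation. In terms of \eqref{Q} for the finite algebra, the identities \eqref{hatsw} say that
\[
Qa=D\hat\lambda_c\,,\qquad Q\hat\lambda_c=-\tfrac12[\hat\lambda_c,\hat\lambda_c]\,.
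\]
In particular $Q\cF=-[\hat\lambda_c,\cF]$. Let $b$ be the odd coordinate on $X_{-2}$ and set
\begin{equation}
Qb=\cF-[\hat\lambda_c,b]\,.
\end{equation}
Then
\[
Q^2b=-[\hat\lambda_c,\cF]+\tfrac12\big[[\hat\lambda_c,\hat\lambda_c],b\big]+[\hat\lambda_c,\cF]-\big[\hat\lambda_c,[\hat\lambda_c,b]\big]=0\,.
\]
As $\deg\hat\lambda_f\le4q$, the new brackets have at most $N$ entries. Matter in a representation $\rho$ of $\g$ is added in the same way. By \eqref{hatsw}, the variations $\hat\delta_f\psi=-\rho(\hat\lambda_f)\psi$ close on $\hat K$, and $\dd\psi+\rho(a)\psi$ is covariant.

Next consider the action $I[a(A)]$. It is a polynomial of degree at most eight, and it is gauge invariant by \eqref{hatsw}. From \eqref{key} and the Noether identity,
\begin{equation}\label{EL}
\frac{\delta I[a(A)]}{\delta A}=S^{T}\cF\,.
\end{equation}
Thus its equations of motion are equivalent to $\cF=0$ wherever $\Delta\neq0$. Since the gauge algebra closes off-shell, the Batalin--Vilkovisky action is linear in the antifields $A^*$ and $c^*$:
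\begin{equation}\label{BV}
I_{\rm BV}=I[a(A)]+\int_M\big(\langle A^*,QA\rangle+\langle c^*,Qc\rangle\big)\,.
\end{equation}
With the standard signs for the antifields, the master equation for \eqref{BV} is equivalent to $QI[a(A)]=0$ together with $Q^2A=Q^2c=0$ \cite{HT}. Both conditions have been established. A solution of the master equation which starts at quadratic order defines a cyclic $L_\infty$-algebra, with $\ell_n$ read off from the terms of order $n+1$ \cite{JRSW}. The total order of \eqref{BV} in all fields is at most $4q+3=N+1$. We conclude:

\begin{theorem}\label{t3}
For every $\beta$, and for both Yang--Mills and Chern--Simons theory, the algebra of Theorem \ref{t2} extends to an $L_\infty^{\rm full}$-algebra on $X_0\oplus X_{-1}\oplus X_{-2}$ with field equation $\cF=0$. It also extends to a cyclic $L_\infty$-algebra on $X_0\oplus\dots\oplus X_{-3}$ with the polynomial action $I[a(A)]$. In both algebras $\ell_n=0$ for $n>N$.
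\end{theorem}

For $U(1)$ the actions
\[
\tfrac12\int a\wedge\dd a\,,\qquad -\tfrac12\int\dd a\wedge*\,\dd a
\]
are at most quartic in $A$, whether or not $\Theta$ is Poisson. With $a$ from \eqref{lin}, the first is an action for the $\mathfrak{su}(2)$-like Chern--Simons theory and the second for the octonionic-like Maxwell theory. The non-Lagrangian character of the equations in \cite{K19,KCS} is therefore not forced by the initial brackets. For Poisson $\Theta$, a Chern--Simons action of the same shape, built from a potential on the symplectic groupoid, was given in \cite{DKV}.

Written in terms of $a$, these are the commutative actions. The initial brackets \eqref{init} do not fix the gauge invariant vertices, and one may add to $I$ any invariant polynomial of at least third order in the curvature of $a$ and its covariant derivatives. The algebras remain finite, with a possibly larger $N$.

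\subsection{Polynomial $\Theta$ and the Leibniz rule}

One may ask in addition that every bracket be a graded derivation of the wedge product in each entry. Such a structure is called a $P_\infty$-algebra, and it is automatically unital. For non-Poisson $\Theta$ the constructions of \cite{KS,KOSV} do not allow this on $X_0\oplus X_{-1}$. It is possible on the whole de Rham complex, where the gauge algebra closes modulo the flatness equation \cite{KS}. The brackets of \cite{KS} come from a formal power series. We now show that for $U(1)$ and polynomial $\Theta$ on $\R^d$, $d\geq2$, finitely many suffice. Let $m$ be the degree of $\Theta$ in $x$.

We use higher derived brackets \cite{Vo,CF}. Identify $\Omega^\bullet(\R^d)$ with the $p$-independent vertical multivector fields on $T^*\R^d$ through $\dd x^\mu\mapsto\partial/\partial p_\mu$. Let $\mathrm{pr}$ be the projection onto this space which sets $p=0$ and deletes all terms containing $\partial/\partial x$. If $\pi$ is a Poisson bivector on $T^*\R^d$ with $\mathrm{pr}\,\pi=0$, then the iterated Schouten brackets
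\begin{equation}\label{der}
\mathrm{pr}\,[\dots[[\pi,\alpha_1],\alpha_2],\dots,\alpha_n]
\end{equation}
are, up to the signs of the degree shift, the brackets $\ell_n$ of a $P_\infty$-algebra. For $\pi$ polynomial in $p$, the series for the gauge variation and for the field equation are summed by the shift $p\mapsto p-A$ \cite{SZ}. We fix the signs so that
\begin{equation}\label{Pinf}
\delta_fA_\mu=\{f,\phi_\mu\}_\pi\big|_{\phi=0}\,,\qquad
\cF_{\mu\nu}=\{\phi_\mu,\phi_\nu\}_\pi\big|_{\phi=0}\,,\qquad \phi_\mu=p_\mu-A_\mu(x)\,.
\end{equation}

Suppose that at $p=0$
\begin{equation}\label{emb}
\{x^\mu,x^\nu\}_\pi=\Theta^{\mu\nu}\,,\qquad\{x^\mu,p_\nu\}_\pi=\delta^\mu_\nu\,,\qquad\{p_\mu,p_\nu\}_\pi=0\,.
\end{equation}
Then $\ell_1(f)=\dd f$ and $\ell_2(f,g)=-\{f,g\}$. Being a derivation of square zero, $\ell_1$ then equals $\dd$ on all forms. Assign weight one to $p_\mu$ and to $\partial/\partial x^\mu$. Each Schouten bracket with a form lowers the weight by one. Hence $\ell_n=0$ once $n$ exceeds the highest weight occurring in $\pi$, and it is enough to find a polynomial Poisson bivector obeying \eqref{emb}.

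Let $\Phi:(x,p)\mapsto(y,P)$ be a polynomial map with polynomial inverse, such that
\begin{equation}\label{jet}
y=x+W(x)\,p+O(p^2)\,,\qquad P=p+O(p^2)\,.
\end{equation}
Let $\pi$ be the Poisson structure for which $y$ and $P$ are canonical, $\{y^\mu,P_\nu\}_\pi=\delta^\mu_\nu$. It is polynomial in $x$ and $p$. The inverse relations are $x=y-W(y)P+O(P^2)$ and $p=P+O(P^2)$. They show that \eqref{emb} holds with $\Theta=W-W^T$. Note also that the matrices $W$ add when two maps of the form \eqref{jet} are composed.

Prescribing jets of automorphisms by means of shears is a standard device of Anders\'en--Lempert theory \cite{AL,AFKKZ}. In our case it can be done explicitly. For a constant matrix $B$ and a polynomial matrix $L(x)$ with $\det L=1$, define
\begin{equation}\label{shear}
\Phi_{B,L}:\qquad y=x+B\,L(x)\,p\,,\qquad P=L(y)^{-1}L(x)\,p\,.
\end{equation}
This is the linear shear $(x,p)\mapsto(x+Bp,p)$ conjugated by $(x,p)\mapsto(x,L(x)p)$. It has Jacobian one, its inverse is $\Phi_{-B,L}$, and it has the form \eqref{jet} with $W=BL$.

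Let $U$ be the strictly upper triangular part of $\Theta$, so that $U-U^T=\Theta$. We give two choices of $\Phi$.

\emph{One shear.} Take $B=1$ and $L=1+U$. Then $W-W^T=\Theta$, and $L^{-1}=\sum_{k<d}(-U)^k$ has degree at most $(d-1)m$. For $\xi=y-x=L(y)P$ we have
\[
\{y^\mu,\xi^\nu\}_\pi=L^{\nu\mu}(y)\,,\qquad
\{\xi^\mu,\xi^\nu\}_\pi=\partial_\sigma L^{\mu\rho}(y)\,P_\rho\,L^{\nu\sigma}(y)-(\mu\leftrightarrow\nu)\,.
\]
Substitute $P=L(y)^{-1}\xi$ and $y=x+\xi$. All brackets among $x$ and $\xi$ are then of degree at most $(d+1)m$ in $\xi$. Now pass to $p=L(x)^{-1}\xi$. The brackets $\{x,x\}_\pi$, $\{x,p\}_\pi$ and $\{p,p\}_\pi$ have degrees in $p$ at most $(d+1)m$, $(d+1)m+1$ and $(d+1)m+2$ respectively. The highest weight in $\pi$ is thus at most $(d+1)m+2$.

\emph{Three shears.} Let $k=\lfloor d/2\rfloor$, $I_1=\{1,\dots,k\}$ and $I_2=\{k+1,\dots,d\}$. Split $U=U_1+U_2+U_3$ into the blocks $I_1\times I_1$, $I_1\times I_2$ and $I_2\times I_2$. The non-zero columns of $U_j$ lie in a set $I$, equal to $I_1$, $I_2$ and $I_2$ respectively. In each case $U_j$ has at most $d-|I|$ non-zero rows. For $U_3$ this uses strict triangularity and $d-k-1\le k$.

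There is therefore a permutation matrix $B_j$ such that the non-zero rows of $V_j=B_j^{-1}U_j$ lie outside $I$. Then $V_j^2=0$, so $L_j=1+V_j$ has determinant one and inverse $1-V_j$. The maps $\Phi_{\pm B_j,L_j}$ have total degree at most $(m+1)^2$, and $B_jL_j=B_j+U_j$. Compose the three maps $\Phi_{B_j,L_j}$ with the linear map $\Phi_{-B_1-B_2-B_3,\,1}$. The result $\Phi$ has $W=U$, and both $\Phi$ and $\Phi^{-1}$ have degree at most $r=(m+1)^6$. The components of $\pi$ are quadratic in the first derivatives of $\Phi^{-1}$, evaluated at $\Phi(x,p)$. Their degree is at most $2r(r-1)$, so the highest weight in $\pi$ is at most $2r(r-1)+2\le2r^2$.

Finally let $d=3$. For either choice of $\Phi$, put $\omega=\dd P_\mu\wedge\dd y^\mu$, and let $\tilde a$ be the pull-back of $P_\mu\dd y^\mu$ to the graph $p=A(x)$. The action $\tilde I=\frac12\int\tilde a\wedge\dd\tilde a$ is polynomial in $A$. With $v=\delta A_\mu\,\partial/\partial p_\mu$, Cartan's formula gives
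\[
\delta\tilde I=\int_{\phi=0}\iota_v\omega\wedge\omega=\int_{\phi=0}\iota_v\big(\omega^2/2\big)\,.
\]
Up to a fixed sign, $\omega^2/2$ is the contraction of $\pi$ with $\omega^3/6$. Because $\Phi$ has Jacobian one, $\omega^3/6=\pm\,\dd^3x\,\dd^3\phi$. Only the $\phi\phi$-components of $\pi$ survive the restriction to $\phi=0$, so
\[
\delta\tilde I=\tfrac12\int\dd^3x\;\varepsilon^{\mu\nu\rho}\,\delta A_\mu\,\cF_{\nu\rho}\,,
\]
where the sign is fixed by the term linear in $A$. This completes the proof of our last result.

\begin{theorem}\label{t4}
Let $\Theta$ be any bivector on $\R^d$, $d\ge2$, with polynomial components of degree at most $m$. Then $\Omega^\bullet(\R^d)$ carries a $P_\infty$-structure with $\ell_1=\dd$, $\ell_2(f,g)=-\{f,g\}$ and
\[
\ell_n=0\qquad\text{for all}\quad n>\min\big\{(d+1)m+2,\;2(m+1)^{12}\big\}\,.
\]
For $d=3$, its field equation $\cF_{\mu\nu}=0$ is exactly the Euler--Lagrange equation of a polynomial Chern--Simons action.
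\end{theorem}

The first bound equals $2$ for constant $\Theta$, $6$ for $\mathfrak{su}(2)$ and $10$ for the octonions. The second is crude, but it does not depend on $d$. In particular, a single fixed number of brackets suffices for all linear bivectors in all dimensions.

\section{Conclusions and outlook}\label{s6}

In the slowly varying field approximation, neither the failure of the Leibniz rule nor that of the Jacobi identity requires infinitely many brackets. The recurrence relations of the bootstrap can be replaced by the inversion of the single matrix \eqref{S}, and a rescaling of the gauge parameter removes the resulting denominator. This gives finite gauge algebras and polynomial actions for every smooth NC parameter, on every manifold and for every gauge algebra with an invariant scalar product.

Several questions remain open. The algebra of Theorem \ref{t2} closes off-shell but is not unital, and its structure function depends on the field even for Poisson $\Theta$. The algebra of Theorem \ref{t4} is unital, but it requires polynomial $\Theta$ and in general closes only on flat fields. We do not know whether a finite, unital and off-shell solution exists for every $\Theta$. Nor do we claim that our bounds on the number of brackets are optimal.

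Our results also do not cover the higher derivative terms of the full star commutator. If $\beta$ differentiates its arguments, the analogue of $S$ is a differential operator and its inverse need not be local. In that generality we do not improve on the formal existence theorem of \cite{KOSV}.

\end{document}
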